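\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Subgroups of free topological groups\\ with locally compact coset spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\maketitle

\begin{abstract}
Brazas proved that a subgroup of a free Graev topological group $F(X)$ is free if its coset space is discrete. We extend this, for arbitrary $X$, to coset spaces which are paracompact, locally compact and totally disconnected and admit a local section. No Schreier transversal is required. For Tychonoff $X$ and normal subgroups with metrizable quotient, both local compactness and a local section are necessary for freeness. If $X$ is Polish, then every closed normal subgroup of $F(X)$ with totally disconnected, locally compact quotient is free.
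\end{abstract}

\section{Introduction}

By the Nielsen--Schreier theorem, freeness passes from a group to its subgroups. It need not pass from a free topological group to its closed subgroups \cite{Brown,Clarke}. Brazas \cite{Brazas} showed that it does pass to the open subgroups of the free Graev topological group $F(X)$ on any based space $X$. These are the subgroups with discrete coset space. In this paper we allow coset spaces such as the Cantor set and the $p$-adic numbers. A \emph{local section} of a map is a continuous right inverse defined on some non-empty open set.

\begin{theorem}\label{main}
Let $X$ be any based space, and let $H$ be a closed subgroup of $F(X)$ whose coset space $H\backslash F(X)$ is paracompact, locally compact and totally disconnected.
\begin{enumerate}
\item If $F(X)\to H\backslash F(X)$ has a local section, then $H$ is a free Graev topological group.
\item The converse holds if $X$ is Tychonoff and $H$ contains a non-trivial normal subgroup of $F(X)$.
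\end{enumerate}
\end{theorem}

Every open subgroup satisfies the hypotheses of part 1. For normal subgroups we can say more. A Hausdorff group is \emph{feathered} if some non-empty compact subset has a countable base of neighborhoods. Metrizable groups and locally compact groups are feathered. A space is \emph{analytic} if it is a continuous image of a Polish space.

\begin{theorem}\label{normal}
Let $X$ be Tychonoff, and let $N$ be a closed normal subgroup of $F(X)$ such that $G=F(X)/N$ is feathered and totally disconnected. Then $N$ is a free Graev topological group if and only if $G$ is locally compact and $F(X)\to G$ has a local section. If $X$ is analytic, then $N$ is a free Graev topological group if and only if $G$ is locally compact.
\end{theorem}

Apart from \cite{Brazas}, the closest earlier results concern $k_\omega$-spaces. Mack, Morris and Ordman \cite{MMO} proved that the kernel of $F(G)\to G$ is free for every $k_\omega$-group $G$. Brown and Hardy \cite{BH} and Nickolas \cite{Nickolas} proved that, for a Hausdorff $k_\omega$-space $X$, a subgroup of $F(X)$ with a continuous Schreier transversal is free. Open subgroups of free abelian topological groups were treated by Morris and Pestov \cite{MP}. Theorem \ref{main} needs neither the $k_\omega$ condition nor the Schreier condition. It does not contain the $k_\omega$ theorems, which allow other coset spaces. However, we show that the theorem on Schreier transversals holds for every $X$ when the coset space is locally compact (Theorem \ref{schreier}), and that it fails for $X=\mathbb{Q}$ without that assumption (Corollary \ref{kernel}).

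Like \cite{BH}, we use a graph whose vertex space is the coset space. Continuity is handled by a compact-open version of the wreath product argument of Ribes and Steinberg \cite{RS}. The main difficulty is that a local section does not supply a continuously varying maximal tree. We construct instead a forest rooted in a compact open set $U$. Collapsing it leaves a surplus of generators parametrized by $U$, and we cancel this surplus against a family of edges that the section never uses. This change of basis is in the spirit of Okunev's constructions with retractions \cite{Okunev}.

Section \ref{secfree} collects facts about free topological groups and gives examples which limit further extensions. Section \ref{secgraph} describes the homomorphisms out of a subgroup by labellings of its coset graph. Section \ref{secnec} establishes the necessary conditions. Section \ref{secproof} constructs the sections and the forest, and ends with the proofs of Theorems \ref{main} and \ref{normal}.

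\section{Free topological groups}\label{secfree}

Topological groups need not be Hausdorff. Locally compact spaces and paracompact spaces are Hausdorff. We write $\Hom$ for continuous homomorphisms, and groups are based at $1$.

\begin{definition}
The \emph{free Graev topological group} on $(X,\ast)$ is a topological group $F(X)$ with a continuous based map $X\to F(X)$, such that each continuous based map from $X$ to a topological group extends uniquely to a continuous homomorphism on $F(X)$. A topological group is \emph{free} if it is isomorphic to some $F(X)$, and \emph{projective} if it is a retract of some $F(X)$ in the category of topological groups.
\end{definition}

As an abstract group, $F(X)$ is free on $X\setminus\{\ast\}$, and it is Hausdorff when $X$ is Tychonoff \cite{Graev}. The \emph{letters} of a word are the points of $X$ occurring in it. The \emph{prefixes} of an element are the initial segments of its reduced word, including $1$ and the whole word.

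Let $\ev:F(H)\to H$ extend the identity map of a topological group $H$. If $H$ is projective, there is a continuous homomorphism
\begin{equation}\label{split}
j:H\to F(H)\quad\text{with}\quad \ev\circ j=\mathrm{id}_H .
\end{equation}
Indeed, a retraction $F(Y)\to H$ restricts to a map $Y\to H$. This induces $F(Y)\to F(H)$, and we restrict to $H$.

\subsection{Families of words}

A subset of a space is \emph{bounded} if every continuous real function on the space is bounded on it. In a paracompact space, the bounded sets are those with compact closure.

\begin{lemma}[{\cite[Section 7.5]{AT}}]\label{bounded}
If $X$ is Tychonoff and $A\subseteq F(X)$ is bounded, then the reduced words in $A$ have bounded length, and their letters form a bounded subset of $X$.
\end{lemma}

This is stated in \cite{AT} for free Markov groups. The Graev case follows by applying the homomorphism $x\mapsto x\,{\ast}^{-1}$ into the Markov group, since erasing the letter $\ast$ is a left inverse of it.

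Let $Q(Z)$ be the set of conjugacy classes of $F(Z)$, with the quotient topology. Part 1 of the next lemma is a standard consequence of the filtration by word length; compare \cite[Chapter 7]{AT} and \cite{LRS}.

\begin{lemma}\label{letters}
Let $Z$ be a based Tychonoff space and $W$ a non-empty Baire space.
\begin{enumerate}
\item If $f:W\to F(Z)$ is continuous, then on some non-empty open set the reduced word of $f(c)$ is $z_1(c)^{\eps_1}\cdots z_n(c)^{\eps_n}$, where $n$ and the signs $\eps_i$ are fixed and the $z_i$ are continuous maps into $Z$.
\item If $f:W\to Q(Z)$ is continuous, then on some non-empty open set there are continuous maps $z_1,\dots,z_r$ into $Z$ such that $\{z_1(c),\dots,z_r(c)\}$ is the set of letters of a cyclically reduced word in the class $f(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=\beta Z$. We first check that $Q(K)$ is Hausdorff. Let $u,v\in F(K)$ be non-conjugate, and let $A$ be the finite set of their letters. Free groups are conjugacy separable \cite[Section I.4]{LS}, so $u$ and $v$ remain non-conjugate in a finite quotient of the free group on $A$. Hence they have different traces under some representation of this free group in a unitary group $\mathrm{U}(d)$. As $\mathrm{U}(d)$ is path connected, the map $A\to \mathrm{U}(d)$ extends to a continuous based map on $K$. The trace of the resulting representation of $F(K)$ is a continuous class function separating $u$ from $v$.

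Regard $f$ as a map into $R$, where $R=F(K)$ in case 1 and $R=Q(K)$ in case 2. The length of a conjugacy class means the length of its cyclically reduced words. The multiplication map $m_n:(K\times\{\pm1\})^n\to R$ is closed, and its image is the set $R_n$ of elements of length at most $n$. By the Baire property, there is a least $n$ for which $f^{-1}(R_n)$ has non-empty interior. Thus $f(c)$ has length exactly $n$ on a non-empty open set $W_1$. Put $\Phi(c)=m_n^{-1}(f(c))$. Since $m_n$ is closed,
\begin{equation}\label{usc}
\{c\in W_1:\Phi(c)\subseteq\Omega\}\text{ is open whenever $\Omega$ is open.}
\end{equation}
In case 1, $\Phi(c)$ consists of the reduced word alone, and (\ref{usc}) is the required continuity.

In case 2, $\Phi(c)$ consists of the cyclic permutations of one cyclically reduced word. Choose $c_1\in W_1$ at which the number $r$ of distinct letters is largest, and choose disjoint open neighborhoods $O_1,\dots,O_r$ of these letters. By (\ref{usc}), for $c$ near $c_1$ each $O_i$ contains a letter of $\Phi(c)$. By maximality it contains exactly one, say $z_i(c)$, and there are no other letters. Applying (\ref{usc}) at $c$ with smaller neighborhoods shows that $z_i$ is continuous at $c$.
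\end{proof}

\subsection{Some subgroups which are not free}

These examples are not used in the proofs of the theorems. The first shows that ``analytic'' cannot be replaced by ``compact'' in Theorem \ref{normal}.

\begin{example}
The inclusion of $\N$, based at $0$, in the $2$-adic integers $\Z_2$ extends to a quotient map $\beta\N\to\Z_2$, and so to a quotient homomorphism $F(\beta\N)\to\Z_2$. Convergent sequences in $\beta\N$ are eventually constant. By Lemma \ref{letters}, a local section would therefore be constant on a non-empty open set, which is impossible. By Theorem \ref{normal}, the kernel is not free.
\end{example}

For subgroups which are not normal, the local section cannot be omitted even when $X$ is compact and metrizable.

\begin{example}
Let $C=(\Z/2)^{\N}$, and let $(d_k)$ be a dense sequence in $C$. For $c\ne d_k$, let $h_k(c)$ be the parity of the first place where $c$ and $d_k$ differ. Let $X'\subseteq C\times(\Z/2)^{\N}$ be the closure of the graph of $(h_k)_k$ over $C\setminus\{d_k:k\in\N\}$. The projection $\kappa:X'\to C$ is onto. It has no local section, because $h_k$ has no continuous extension to $d_k$.

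For $a\in C$, write $a^{(m)}=(a_0,\dots,a_m,0,0,\dots)$. Define an isometry $\gamma_a$ of $C$ by $a\gamma_a=0$ and, for $c\neq a$, by $c\gamma_a=c+a^{(m)}$, where $m$ is the first place where $c$ and $a$ differ. It depends continuously on $a$. Put $X=X'\sqcup\{\ast,t\}$. Let $x\in X'$ act on $C$ by $\gamma_{\kappa(x)}$, and let $t$ act trivially. Let $H\le F(X)$ be the stabilizer of $0$. Since $0x^{-1}=\kappa(x)$ for $x\in X'$, the orbit map is a quotient map onto $C$. So $H\backslash F(X)\cong C$. Also $H$ contains the normal closure of $t$.

Suppose there is a local section. By Lemma \ref{letters} we may write it as $x_1(c)^{\eps_1}\cdots x_n(c)^{\eps_n}$, where each $x_i$ is either constantly $t$ or a continuous map into $X'$. Put $v_i(c)=0\,x_1(c)^{\eps_1}\cdots x_i(c)^{\eps_i}$. We claim that each $v_i$ is a translation on some non-empty open set. This holds for $v_n(c)=c$. Suppose $v_i(c)=c+e$ on such a set. If $x_i=t$, then $v_{i-1}=v_i$. Otherwise, the closed set where $c+e\in\{0,\kappa(x_i(c))\}$ has empty interior, since $\kappa$ has no local section. Off this set, $v_{i-1}-v_i$ is locally constant. The claim follows by downward induction, and it contradicts $v_0=0$. By Theorem \ref{main}, $H$ is not free.
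\end{example}

Total disconnectedness cannot be omitted either. The obstruction here is that of Brown \cite{Brown}.

\begin{example}
Let $N_0$ be the kernel of $\ev:F(\R^2)\to\R^2$, and let $N=\ev^{-1}(\Z^2)$. Then $F(\R^2)/N$ is a torus, and there is a local section. The group $N_0$ is connected, being generated by the connected set of words $[a][b][a+b]^{-1}$, which contains $1$. If $N$ were free, then $N\to\Z^2$ would lift to a continuous homomorphism into the discrete free group $F_2$ of rank two. This lift would kill $N_0$ and so split $F_2\to\Z^2$, which is impossible.
\end{example}

We do not know whether the hypothesis on normal subgroups in Theorem \ref{main}(2) can be removed.

\section{Coset graphs and their labellings}\label{secgraph}

From now on, $H$ is a closed subgroup of $F=F(X)$ and $C=H\backslash F$ is the space of right cosets. We write $p:F\to C$ for the projection and put $c_0=p(1)$. The map $p$ is open, so the right action $C\times F\to C$ is continuous.

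\subsection{Labellings}

The \emph{coset graph} $\Gamma$ has vertex set $C$ and, for $c\in C$ and $x\ne\ast$, an edge $(c,x)$ from $c$ to $cx$. A word $g$ determines a path from any vertex $c$ to $cg$. When topologies are ignored, this identifies $H$ with the fundamental group of $\Gamma$ at $c_0$.

\begin{definition}
A \emph{labelling} with values in a topological group $G$ is a continuous map $f:C\times X\to G$ equal to $1$ on $C\times\{\ast\}$. Multiplying labels along paths gives the unique extension $\hat f:C\times F\to G$ satisfying
\begin{equation}\label{cocycle}
\hat f(c,gh)=\hat f(c,g)\,\hat f(cg,h).
\end{equation}
\end{definition}

\begin{lemma}\label{wreath}
If $C$ is locally compact, then $\hat f$ is continuous.
\end{lemma}

\begin{proof}
Let $M$ be the topological group of continuous maps $C\to G$, with the compact-open topology. Let $F$ act on $M$ by $(g\cdot m)(c)=m(cg)$. Since $C$ is locally compact, evaluation $M\times C\to G$ is continuous. So $(g,m,c)\mapsto m(cg)$ is continuous, and hence so is the action $F\times M\to M$. Therefore $M\rtimes F$ is a topological group in the product topology.

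The continuous based map $x\mapsto(f(\,\cdot\,,x),x)$ extends to a continuous homomorphism $F\to M\rtimes F$, $g\mapsto(m_g,g)$. Since $m_{gh}(c)=m_g(c)m_h(cg)$, we have $\hat f(c,g)=m_g(c)$, which is continuous.
\end{proof}

\subsection{Transversals}

A \emph{continuous transversal} is a continuous map $S:C\to F$ with $pS=\mathrm{id}$ and $S(c_0)=1$. It is a \emph{Schreier} transversal if $S(C)$ is closed under taking prefixes. A labelling $f$ is \emph{$S$-normalized} if $\hat f(c_0,S(c))=1$ for all $c\in C$.

\begin{lemma}\label{hom}
Let $C$ be locally compact and $S$ a continuous transversal. Then $f\mapsto\hat f(c_0,\,\cdot\,)|_H$ is a bijection, natural in $G$, from the $S$-normalized labellings to $\Hom(H,G)$.
\end{lemma}

\begin{proof}
By (\ref{cocycle}) and Lemma \ref{wreath}, $\hat f(c_0,\,\cdot\,)|_H$ is a continuous homomorphism. If $f$ is normalized, then (\ref{cocycle}) gives
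\begin{equation}\label{recover}
f(c,x)=\hat f\bigl(c_0,\,S(c)\,x\,S(cx)^{-1}\bigr),
\end{equation}
which proves injectivity. Given $\varphi\in\Hom(H,G)$, the continuous map $(c,g)\mapsto\varphi(S(c)\,g\,S(cg)^{-1})$ satisfies (\ref{cocycle}). So it is $\hat f$ for a labelling $f$. This $f$ is normalized and is sent to $\varphi$.
\end{proof}

\begin{theorem}\label{schreier}
Let $X$ be any based space. If $C$ is locally compact and $S$ is a continuous Schreier transversal, then $H\cong F((C\times X)/T)$, where $T=\{(c,x):S(c)x=S(cx)\}$ is collapsed to the basepoint.
\end{theorem}

\begin{proof}
Note that $C\times\{\ast\}\subseteq T$. By (\ref{recover}), a normalized labelling equals $1$ on $T$. The converse holds because, by the Schreier condition, the path of $S(c)$ from $c_0$ uses only edges of $T$. By Lemma \ref{hom}, the groups $H$ and $F((C\times X)/T)$ represent the same functor on topological groups. So they are isomorphic.
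\end{proof}

\section{The coset space of a free subgroup}\label{secnec}

In this section $X$ is Tychonoff. Thus $F$ is Hausdorff and its subgroups are Tychonoff spaces.

\subsection{Local sections are necessary}

\begin{theorem}\label{necsection}
Suppose that $H$ is projective and contains a non-trivial normal subgroup of $F$, and that $C$ is a Baire space. Then $p$ has a local section.
\end{theorem}

\begin{proof}
Take $j$ as in (\ref{split}), and take a cyclically reduced word $w\ne1$ all of whose conjugates lie in $H$. The conjugacy class of $j(gwg^{-1})$ in $F(H)$ depends only on the coset $Hg$. We obtain a continuous map $C\to Q(H)$.

By Lemma \ref{letters}(2), on some non-empty open set $W\subseteq C$ the letters of this class are given by continuous maps $y_1,\dots,y_r:W\to H$. Apply Lemma \ref{letters}(1) to each $y_i:W\to F$ in turn, shrinking $W$. We obtain continuous maps $b_1,\dots,b_m:W\to F$ whose values at $c$ are all the prefixes of $y_1(c),\dots,y_r(c)$.

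Fix $c=p(g)\in W$. Applying $\ev$ shows that $gwg^{-1}$ is conjugate in $H$ to a product of elements $y_i(c)^{\pm1}$. So, in the abstract graph $\Gamma$, a concatenation of the loops $y_i(c)^{\pm1}$ at $c_0$ is freely homotopic to the loop $w$ at $c$. The latter loop is non-trivial and cyclically reduced. It is therefore obtained from the concatenation by cancelling backtracks cyclically and changing the starting point. Hence one of the loops $y_i(c)$ passes through $c$. In other words, $p(b_k(c))=c$ for some $k$.

The finitely many relatively closed sets $\{c\in W:p(b_k(c))=c\}$ thus cover $W$. One of them has non-empty interior, and there $b_k$ is a local section.
\end{proof}

\subsection{Local compactness is necessary}

We use the following facts from \cite[Chapter 4]{AT}. A feathered group is paracompact and has a compact subgroup $K$ with a countable base of neighborhoods. If $K$ is finite, the group is first countable. Every infinite compact group contains a non-trivial convergent sequence. Consequently, so does every non-discrete feathered group.

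\begin{theorem}\label{neclc}
If a closed normal subgroup $N$ of $F$ is projective and $G=F/N$ is feathered, then $G$ is locally compact.
\end{theorem}

\begin{proof}
Suppose not, and let $q:F\to G$ be the projection. Let $U_1\supseteq U_2\supseteq\cdots$ be a base of open neighborhoods of a compact subgroup $K$ of $G$. No $U_k$ is bounded. Choose distinct elements $b_i\neq 1$ of $G$ with $b_i\to1$.

If $N=1$, choose $i(k)$ with $b_{i(k)}^k\in U_k$. These elements form a bounded subset of $F$ with unbounded lengths, contrary to Lemma \ref{bounded}. So $N\ne1$.

For $h\in N$, let $z(h)$ be the integral $1$-cycle traced by $h$ from the vertex $1$ in the coset graph of $N$. Then $z$ is the abelianization map of $N$, and $z(ghg^{-1})=q(g)z(h)$, where $G$ acts on the graph by left translation. Since $N$ is a non-trivial abstract free group, we can fix $w\in N$ with $z(w)\ne0$.

Take $j:N\to F(N)$ as in (\ref{split}). Let $\theta(h)$ be the image of $j(h)$ in the free abelian group on $N\setminus\{1\}$. Since $\ev\circ j=\mathrm{id}$,
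\begin{equation}\label{chains}
\theta(h)=\sum n_y\,y\quad\text{implies}\quad z(h)=\sum n_y\,z(y).
\end{equation}
For $c=q(g)$, put $\theta(c,h)=\theta(ghg^{-1})$. This is independent of the choice of $g$ and is a homomorphism in $h$. Define
\[
\mu(c,i)=\theta(cb_i,w)-\theta(c,w).
\]
Let $B$ be the Banach space of bounded continuous functions $\varphi:N\to\R$ with $\varphi(1)=0$. Write $\langle\varphi,\sum n_y y\rangle=\sum n_y\varphi(y)$, and consider the increasing sequence of linear subspaces
\[
B_k=\Bigl\{\varphi\in B:\ \lim_{i\to\infty}\ \sup_{c\in U_k}|\langle\varphi,\mu(c,i)\rangle|=0\Bigr\}.
\]

\emph{Step 1: $B=\bigcup_kB_k$.} Each $\varphi\in B$ extends to a continuous homomorphism $F(N)\to\R$. Since $q$ is open, $\Lambda(c,h)=\langle\varphi,\theta(c,h)\rangle$ is therefore continuous on $G\times N$. It vanishes on $K\times\{1\}$. So $|\Lambda|\le1$ on $U_k\times W$, for some $k$ and some neighborhood $W$ of $1$ in $N$.

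Given $m\ge1$, the set $O=\{a\in F:(awa^{-1}w^{-1})^m\in W\}$ is a neighborhood of $1$. So for all large $i$ we have $b_i=q(a)$ with $a\in O$. Then, for all $c\in U_k$,
\[
m\,|\langle\varphi,\mu(c,i)\rangle|=|\Lambda(c,(awa^{-1}w^{-1})^m)|\le1 .
\]
Thus $\varphi\in B_k$.

\emph{Step 2: $B=B_k$ for some $k$.} By Step 1, the closed, convex, symmetric sets
\[
\{\varphi\in B:|\langle\varphi,\mu(c,i)\rangle|\le1\text{ for all }c\in U_k,\ i\ge k\}
\]
cover $B$. By Baire's theorem, the one with some index $k_0$ contains a ball about $0$. So the functionals $\mu(c,i)$, for $c\in U_{k_0}$ and $i\ge k_0$, are uniformly bounded. Hence $B_k$ is closed for $k\ge k_0$. A second application of Baire's theorem gives $B=B_k$ for some $k$, which we fix.

\emph{Step 3: an unbounded sequence in $F$.} Choose an unbounded sequence $(d_i)$ in $U_k$, and put $\mu_i=\mu(d_i,i)$. Let $P$ be the finite, non-empty set of endpoints of the edges occurring in $z(w)$. After discarding finitely many $i$, we have $b_iP\ne P$. So we can choose an endpoint $v_i\in P\cup b_iP$ of an edge occurring in $b_iz(w)-z(w)$. The $v_i$ lie in a compact set, so $\{d_iv_i\}$ does not have compact closure.

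By (\ref{chains}), the cycle $d_i(b_iz(w)-z(w))$ is a linear combination of the $z(y)$ with $y\in\supp\mu_i$. Hence some $y_i\in\supp\mu_i$ has a prefix which $q$ maps to $d_iv_i$. If $\{y_i\}$ were bounded in $F$, then by Lemma \ref{bounded} the images of all these prefixes would lie in $L^n$, for some compact $L\subseteq G$ and some $n$. This is impossible. So some continuous $\eta:F\to[0,\infty)$ is unbounded on $\{y_i\}$.

\emph{Step 4: a gliding hump.} Pass to a subsequence such that $\eta(y_i)>3+\eta(y)$ whenever $y=1$ or $y\in\supp\mu_l$ with $l<i$. Choose continuous $\varphi_i:N\to[0,1]$ with $\varphi_i(y_i)=1$, vanishing at the other points of $\supp\mu_i$ and wherever $|\eta-\eta(y_i)|\ge1$. The supports of the $\varphi_i$ are disjoint and form a locally finite family. Moreover $|\langle\varphi_i,\mu_i\rangle|\ge1$, and $\langle\varphi_i,\mu_l\rangle=0$ for $l<i$.

Choose signs $\delta_i$ recursively so that $|\sum_{l\le i}\delta_l\langle\varphi_l,\mu_i\rangle|\ge1$. Then $\varphi=\sum_i\delta_i\varphi_i$ lies in $B$, and $|\langle\varphi,\mu_i\rangle|\ge1$ along the subsequence. This contradicts $B=B_k$.
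\end{proof}

\begin{corollary}\label{kernel}
For a feathered group $G$, the kernel of $\ev:F(G)\to G$ is free if and only if $G$ is locally compact. In particular, the kernel of $F(\mathbb{Q})\to\mathbb{Q}$ has a continuous Schreier transversal but is not projective.
\end{corollary}

\begin{proof}
The canonical map $G\to F(G)$ is a continuous section of $\ev$, so $\ev$ is a quotient map. Its image consists of the words of length at most one, so it is a Schreier transversal. Apply Theorems \ref{schreier} and \ref{neclc}.
\end{proof}

\section{Sections, forests and proofs of Theorems \ref{main} and \ref{normal}}\label{secproof}

\subsection{Local sections}

The next proof uses the familiar fact that every element of a completely metrizable group is a product of two elements of any given comeagre set.

\begin{lemma}\label{automatic}
Let $X$ be analytic, and let $N$ be a closed normal subgroup of $F$ with $G=F/N$ locally compact and totally disconnected. Then $q:F\to G$ has a local section.
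\end{lemma}

\begin{proof}
The group $F$ is a continuous image of $\coprod_n(X\times\{\pm1\})^n$, so there is a continuous surjection $r:P\to F$ with $P$ Polish. Thus $G$ has a countable network and, being locally compact, is Polish. By the Jankov--von Neumann theorem, the continuous surjection $qr$ of Polish spaces has a Baire measurable right inverse. Such a map is continuous on a dense $G_\delta$-set $D\subseteq G$; see \cite[18.1, 21.6, 8.38]{Kechris}. Composing with $r$ gives a continuous $\sigma:D\to F$ with $q\sigma=\mathrm{id}_D$.

Let $K\subseteq G$ be non-empty, compact and open. Let $M$ be the completely metrizable group of continuous maps $K\to G$. If $O\subseteq G$ is open and dense, then $\{a\in M:a(K)\subseteq O\}$ is open. It is also dense, because the locally constant maps are dense in $M$ and their finitely many values can be moved into $O$. Hence $A=\{a\in M:a(K)\subseteq D\}$ is comeagre.

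Let $\iota\in M$ be the inclusion. Since $a\mapsto a^{-1}\iota$ is a homeomorphism of $M$, there are $a,b\in A$ with $ab=\iota$. Then $c\mapsto\sigma(a(c))\,\sigma(b(c))$ is a section over $K$.
\end{proof}

Now let $X$ be arbitrary. Replacing the topology of $X$ by the coarser one induced from $F$ does not affect the universal property of $F$. We make this replacement for the rest of the paper.

\begin{lemma}\label{normalform}
If $C$ is locally compact and $p$ has a local section, then $p$ has a section
\[
s(c)=x_1(c)^{\eps_1}\cdots x_n(c)^{\eps_n}
\]
on an open neighborhood $O$ of $c_0$, where the $x_i:O\to X$ are continuous and $s(c_0)=1$. The word need not be reduced.
\end{lemma}

\begin{proof}
Let $Z$ be the image of $X$ in the Hausdorff group $F/\overline{\{1\}}$. It is a Tychonoff space. The topology of $X$ is induced by the surjection $X\to Z$, so every right inverse $Z\to X$ is continuous. As $H$ is closed, $p$ factors as
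\[
F\to F(Z)\to F/\overline{\{1\}}\to C.
\]
Compose a local section with $F\to F(Z)$, apply Lemma \ref{letters}(1), and lift the letters to $X$. This gives a local section $s'$ which is a word in continuous letters. Pick $c_1$ in its domain, and put $g=s'(c_1)$ and $s(c)=s'(cg)g^{-1}$.
\end{proof}

\subsection{A forest in the coset graph}

\begin{lemma}\label{forest}
Let $C$ be paracompact, locally compact and totally disconnected, and let $U\subseteq C$ be non-empty, compact and open. There is a locally constant map $a$ from $C\setminus U$ to the words of length one with the following property. If $\pi(c)=c\,a(c)^{-1}$, then each sequence $c,\pi(c),\pi^2(c),\dots$ reaches $U$ in finitely many steps.
\end{lemma}

\begin{proof}
The space $C$ is a topological sum of $\sigma$-compact spaces and has a base of compact open sets. So it has a partition $\mathcal P$ into compact open sets. Each member of $\mathcal P$ is covered by finitely many translates $Ug$, and each translate meets finitely many members of $\mathcal P$. Alternate these two facts countably often, adding prefixes at each stage. For each $P\in\mathcal P$ we obtain a countable set $L_P\subseteq F$, closed under taking prefixes, such that $UL_P$ contains $P$ and is a union of members of $\mathcal P$.

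List $L_P$ as $g_{P,0}=1,g_{P,1},\dots$, with every word after its proper prefixes. Well-order $\mathcal P$, and order the indices $\xi=(P,k)$ lexicographically. Each set $\bigcup_{\zeta<\xi}Ug_\zeta$ is a union of members of $\mathcal P$ and finitely many compact open sets, so it is clopen. Therefore the sets
\[
C_\xi=Ug_\xi\setminus\bigcup_{\zeta<\xi}Ug_\zeta
\]
are open, disjoint and cover $C$.

If $c\in C_\xi\setminus U$, then $g_\xi\ne1$. Write $g_\xi=g_\zeta\, a(c)$, where $g_\zeta$ is the longest proper prefix and $\zeta<\xi$. Then $a$ is locally constant. Since $\pi(c)\in Ug_\zeta$, the index of $\pi(c)$ is smaller than that of $c$. The indices are well-ordered, so the sequence reaches $U$.
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{normal}}

\begin{proof}[Proof of Theorem \ref{main}]
Part 2 follows from Theorem \ref{necsection}, since locally compact spaces are Baire. We prove part 1. If $H$ is open, then every Schreier transversal is continuous and Theorem \ref{schreier} applies. So assume that $H$ is not open. Then $C$ is infinite.

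\emph{Step 1: a transversal.} Take $s:O\to F$ as in Lemma \ref{normalform}, and put
\[
v_i(c)=c_0\,x_1(c)^{\eps_1}\cdots x_i(c)^{\eps_i}\qquad(0\le i\le n).
\]
Choose $g\in F$ such that $c_0g$ differs from all the $v_i(c_0)$. Then choose a compact open neighborhood $U\subseteq O$ of $c_0$ so small that $D=Ug$ misses every $v_i(U)$. Thus
\begin{equation}\label{unused}
\text{for $c\in U$, the path of $s(c)$ from $c_0$ uses no edge in $D\times X$.}
\end{equation}

Apply Lemma \ref{forest} to $U$. Define $S:C\to F$ and $\rho:C\to U$ by $S(c)=s(c)$ and $\rho(c)=c$ for $c\in U$, and otherwise by
\[
S(c)=S(\pi(c))\,a(c),\qquad \rho(c)=\rho(\pi(c)).
\]
The points which reach $U$ in at most $m$ steps form an open set, on which $S$ and $\rho$ are continuous by induction on $m$. So $\rho$ is continuous and $S$ is a continuous transversal.

For $c\notin U$, let $e(c)$ be the edge crossed by the word $a(c)$ from $\pi(c)$ to $c$. That is, $e(c)=(\pi(c),x)$ if $a(c)=x$, and $e(c)=(c,x)$ if $a(c)=x^{-1}$. Put
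\[
T=\{e(c):c\in C\setminus U\}\cup(C\times\{\ast\}).
\]
Note that $\rho(c)=\rho(cx)$ for $(c,x)\in T$.

For a topological group $G$, let $\mathcal L(G)$ be the set of labellings equal to $1$ on $T$. Let $\mathcal U(G)$ be the group of continuous maps $u:U\to G$ with $u(c_0)=1$. By Lemma \ref{wreath}, a labelling $f$ determines an element $\alpha_f\in\mathcal U(G)$ by
\[
\alpha_f(c)=\hat f(c_0,s(c)).
\]
For $c\notin U$ we have $\hat f(c_0,S(c))=\hat f(c_0,S(\pi(c)))\,f(e(c))^{\pm1}$. So $f$ is $S$-normalized exactly when $f\in\mathcal L(G)$ and $\alpha_f=1$. Lemma \ref{hom} gives a natural bijection
\begin{equation}\label{first}
\Hom(H,G)\cong\{f\in\mathcal L(G):\alpha_f=1\}.
\end{equation}

\emph{Step 2: there is a non-empty clopen set $V\subseteq X$ with $(D\times V)\cap T=\emptyset$.} For $z\in X$, the set $V_z=\{x\in X:Dx\subseteq Dz\}$ is a clopen neighborhood of $z$, because $D$ is compact and $Dz$ is clopen.

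Suppose every $V_z$ had finitely many components. Then the components of $X$ would be open. As $C$ is totally disconnected, points in the same component act on $C$ in the same way. So the action of $F$ would factor through a continuous homomorphism to a discrete free group. The kernel of this homomorphism would be an open subgroup of $F$ contained in $H$, and $H$ would be open.

Hence some $V_z$ has infinitely many components. It can therefore be partitioned into any finite number of non-empty clopen sets. If $e(c)\in D\times V_z$, then $c$ lies in the compact set $(D\cup Dz)\setminus U$, on which $a$ takes finitely many values. So $T\cap(D\times V_z)$ has finite projection to $X$. Let $V$ be a non-empty clopen subset of $V_z$ missing this projection.

Fix $t\in V$. Let $Y$ be the quotient of $C\times X$ in which $T$ is collapsed to the basepoint and $D\times\{t\}$ is collapsed to another point. For $f\in\mathcal L(G)$, define $\beta_f\in\mathcal U(G)$ by
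\[
\beta_f(c)=f(c_0g,t)^{-1}f(cg,t).
\]
Then $\beta_f=1$ exactly when $f$ is constant on $D\times\{t\}$. This gives a natural bijection
\begin{equation}\label{second}
\Hom(F(Y),G)\cong\{f\in\mathcal L(G):\beta_f=1\}.
\end{equation}

\emph{Step 3: exchanging the conditions $\alpha_f=1$ and $\beta_f=1$.} For $u\in\mathcal U(G)$ and $f\in\mathcal L(G)$, put
\[
(u\cdot f)(c,x)=
\begin{cases}
u(\rho(c))\,f(c,x)\,u(\rho(cx))^{-1}&\text{if }(c,x)\notin D\times V,\\[2pt]
f(c,x)\,u(cg^{-1})^{-1}&\text{if }(c,x)\in D\times V.
\end{cases}
\]
This map is continuous because $D\times V$ is clopen. It equals $1$ on $T$ because $T$ misses $D\times V$ and $\rho(c)=\rho(cx)$ on $T$. We obtain a left action of $\mathcal U(G)$ on $\mathcal L(G)$.

By (\ref{unused}), only the first line of the definition applies along the path of $s(c)$. The product of the labels telescopes, so
\[
\alpha_{u\cdot f}(c)=u(c_0)\,\alpha_f(c)\,u(c)^{-1}=\alpha_f(c)\,u(c)^{-1}\qquad(c\in U).
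\]
The second line gives
\[
\beta_{u\cdot f}(c)=u(c_0)\,\beta_f(c)\,u(c)^{-1}=\beta_f(c)\,u(c)^{-1}\qquad(c\in U).
\]
Therefore the orbit of $f$ contains exactly one labelling with $\alpha=1$, namely $\alpha_f\cdot f$. It also contains exactly one with $\beta=1$, namely $\beta_f\cdot f$.

It follows that $f\mapsto\beta_f\cdot f$ is a bijection from the right side of (\ref{first}) to the right side of (\ref{second}). It commutes with composition by continuous homomorphisms $G\to G'$. Hence the functors $\Hom(H,-)$ and $\Hom(F(Y),-)$ are naturally isomorphic. By the Yoneda lemma, $H\cong F(Y)$ as topological groups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
The group $G$ is paracompact. If it is locally compact and $F\to G$ has a local section, then $N$ is free by Theorem \ref{main}(1). Conversely, suppose that $N$ is free. Then $G$ is locally compact by Theorem \ref{neclc}. A local section exists by Theorem \ref{necsection} if $N\ne1$, and trivially if $N=1$. Finally, if $X$ is analytic and $G$ is locally compact, then Lemma \ref{automatic} supplies the local section.
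\end{proof}

\end{document}
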